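\documentclass[11pt,reqno]{article}

\usepackage{amssymb,amsmath,amsthm,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A Bochner Inequality for Graph Coloring without Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Oveis Gharan proved a Bochner inequality for the Glauber dynamics on list colorings by averaging a local inequality over random cones. It gives a spectral gap of order $1/n$ with about $1.7408\Delta$ colors on graphs of large maximum degree $\Delta$.

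We give a short, self-contained proof of their inequality. One explicit vertex weight, adapted from the Luby--Vigoda analysis of the hard-core model, replaces the cones, and the estimates need little beyond AM-GM and Cauchy--Schwarz. The bound we obtain is also stronger: it applies from $3\Delta/2+22$ colors on, for every $\Delta$.
\end{abstract}

\section{Introduction}
Consider an $n$-vertex graph $G=(V,E)$ of maximum degree $\Delta\ge1$ in which each vertex $i$ carries a finite list $\cL_i$ of colors. Write $\Omega$ for the set of proper colorings, that is, of $\bx\in\prod_i\cL_i$ with $x_i\ne x_j$ whenever $i\sim j$, and write $\mu$ for the uniform measure on $\Omega$. A color of $\cL_i$ is \emph{available} to $i$ if no neighbor of $i$ has it. One step of the Glauber dynamics gives a uniformly random vertex a uniformly random available color.

Suppose all lists have at least $q$ colors. Coupling arguments give rapid mixing for $q>2\Delta$ \cite{J95}, and for ordinary colorings they reach $11\Delta/6$ \cite{V00} and slightly beyond \cite{CDMPP19,CV25}. The next improvement on general graphs, by Li and Oveis Gharan \cite{LO26}, came from the Bochner method.

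\paragraph{Background on the Bochner Method.}
Let $P_i$ be the operator on $L^2(\mu)$ that averages over the colors available to $i$, and put $D_i=I-P_i$ and $D=\sum_iD_i$. Both $P_i$ and $D_i$ are orthogonal projections, and the transition matrix of the dynamics is $I-\frac1nD$. The method rests on the following standard criterion; see \cite{BCDP06}, and \cite{GJMPPS26,CL26,Haq26} for recent uses.

\begin{fact}\label{fact:gap}
If $|\cL_i|\ge\deg(i)+2$ for all $i$ and $D^2\succeq\eps D$, then the Glauber dynamics has spectral gap at least $\eps/n$.
\end{fact}
\begin{proof}
Every nonzero eigenvalue of $D\succeq0$ is at least $\eps$, so we only need irreducibility. To reach $\by\in\Omega$, treat the vertices in turn. At $i$, move each neighbor colored $y_i$ to another available color, and then give $i$ the color $y_i$. Since $\by$ is proper, no treated vertex moves again.
\end{proof}

\subsection{Main Contribution}
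Our purpose is a simple proof of the following theorem. Let $\beta_\Delta=1-(1-1/s)^\Delta$, and let $\alpha^*\approx1.7408$ solve $\alpha^*=2-\exp(-1/(\alpha^*-1))$.

\begin{theorem}[{\cite[Theorem 1.7]{LO26}}]\label{thm:LO}
For an absolute constant $C$, if $s\ge5$ and $|\cL_i|\ge s+\deg(i)$ for all $i$, then
\begin{equation}\label{eq:LO}
D^2\succeq\Bigg(1-\sqrt{\frac{\Delta\beta_\Delta}{s}+\frac{C\Delta^2}{s^3}}\Bigg)D.
\end{equation}
For each $\alpha>\alpha^*$ there is $c_\alpha>0$ such that the spectral gap is at least $c_\alpha/n$ when $q>\alpha\Delta$ and $\Delta$ is large enough.
\end{theorem}

It follows in a few lines, with $C=24$, from a sharper inequality that is easier to prove.

\begin{theorem}[Main]\label{thm:main}
Let $s\ge2$ be real, suppose $|\cL_i|\ge s+\deg(i)$ for all $i$, and let $\gamma>0$ solve $\gamma(1+\gamma)=\Delta/s$. Then
\begin{equation}\label{eq:main}
D^2\succeq\Big(1-\gamma-\frac{7\Delta}{s^2}\Big)D.
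\end{equation}
In particular, if all lists have size at least $q\ge\frac32\Delta+22$, the spectral gap is at least $\frac{2q-3\Delta-42}{3(q-\Delta)n}$.
\end{theorem}

\subsection{Proof overview}
Write $N(i)$ for the set of neighbors of $i$, and $N[i]=N(i)\cup\{i\}$. We start from the expansion
\begin{equation}\label{eq:expand}
\norm{Df}_\mu^2=\sum_i\norm{D_if}_\mu^2+\sum_i\sum_{j\sim i}\langle D_if,D_jf\rangle_\mu+\sum_i\sum_{k\notin N[i]}\langle D_if,D_kf\rangle_\mu .
\end{equation}
The first sum is $\langle f,Df\rangle_\mu$. The edge terms can be negative, while the non-edge terms are nonnegative and will pay for part of the loss.

Up to a small error, an edge term is a sum over the colors available to both endpoints. So we work with one coloring and one color $c$ at a time. We split each edge term between its endpoints by a weighted AM-GM, where the weight of a vertex grows linearly with the total rate at which its neighbors take the color $c$.

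With these weights, a vertex $i$ pays a base cost for each neighbor $j$ to which $c$ is available, and an extra cost for each path $i\sim j\sim k$ along which $c$ is available. The extra cost is always recovered. If $k\notin N[i]$, then giving $k$ the color $c$ blocks $j$ and lowers the weight of $i$, and this lets us recover it from $\langle D_if,D_kf\rangle_\mu$, for a bounded fee per blocked neighbor of $i$. If $k\sim i$, we recover it from the slack in AM-GM, which cannot be tight on all three sides of a triangle. The base costs and the fees add up to at most $\gamma$ times the weight of $i$.

\subsection{Related work}
The proof in \cite{LO26} establishes an inequality on cones, which are subgraphs with up to $\Delta+1$ vertices. It uses a variational reduction to functions of the leaves, a resampling decomposition of the measure on the leaves, and two-vertex estimates. The cones are then averaged under a distribution obtained from Brouwer's fixed point theorem. Of these steps we retain only the estimate for a single edge, for which we give a shorter proof.

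The ratio $3/2$ is not the best known. For large $\Delta$, Yang \cite{Yan26} reached $1+1/e$ by a resolvent comparison with hard-core models, using the spectral gap of those models up to uniqueness \cite{CFYZ21}. Boban et al.\ \cite{BCF26} reached $1+\delta$ by an induction that combines spectral independence, localization and coupling. Mizgerd \cite{Miz26} proved polynomial mixing for $q\ge\Delta+2$ by comparison with an auxiliary chain. These arguments are much longer than ours, and their main theorems do not give the explicit bound \eqref{eq:LO}. Our proof invokes no result from these papers or from \cite{LO26}.

\subsection{Acknowledgements}
Several ideas below are borrowed. Lemma~\ref{lem:edge} is a version of \cite[Lemma 4.3]{LO26}, and the second half of its proof follows theirs. The observation that triangles help is also from \cite{LO26}. Viewing a single color as a hard-core model of activity about $1/s$ is the idea of \cite{Yan26}. Our weight is modeled on the coupling potential of Luby and Vigoda \cite{LV99,V01}, which discounts blocked neighbors; their threshold $2/(\Delta-2)$ corresponds to our $s\approx\Delta/2$. The way we use \eqref{eq:amgm} is the classical ground state transform, see e.g.\ \cite{FS08}.

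\section{Preliminaries}
Assume the hypotheses of Theorem~\ref{thm:main} and fix $f\colon\Omega\to\R$. Put $\rho=\Delta/s$ and $\kappa=1/(1+\gamma)$, so that
\begin{equation}\label{eq:kappa}
\kappa\rho=\gamma\qquad\text{and}\qquad1-\kappa=\gamma\kappa .
\end{equation}

We work with functions of a pair $(\bx,c)$, where $\bx\in\Omega$ and $c\in\bigcup_i\cL_i$. For such a function $F$ we write
\[
\int F:=\E_{\bx\sim\mu}\sum_cF(\bx,c),
\]
and we let $P_k$ and $D_k$ act on $F$ with $c$ held fixed. Let $\bx^{i\to c}$ be $\bx$ with vertex $i$ recolored $c$. If $c$ is available to $i$ in $\bx$, set
\[
p_i(\bx,c)=\frac1{\#\{\text{colors available to $i$ in }\bx\}},\qquad g_i(\bx,c)=(D_if)(\bx^{i\to c}).
\]
Otherwise set $p_i=g_i=0$. Next define
\[
d_i=\sum_{j\sim i}p_j,\qquad t_{ij}=\sum_{k\in N(i)\cap N(j)}p_k,\qquad w_i=1+\kappa d_i,\qquad m_i=\frac{p_ig_i^2}{w_i}.
\]
Here $w_i$ is the weight from the overview. Every vertex has at least $s$ available colors, so
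\begin{equation}\label{eq:ranges}
0\le p_i\le1/s,\qquad 0\le t_{ij}\le d_i\le\rho,\qquad1\le w_i\le1+\gamma .
\end{equation}
For any $u\colon\Omega\to\R$ we have
\begin{equation}\label{eq:stationary}
\int p_i\,u(\bx^{i\to c})=\E_\mu[P_iu]=\E_\mu[u],
\qquad\text{and in particular}\qquad\int m_iw_i=\norm{D_if}_\mu^2 .
\end{equation}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:LO}}
We need three local inequalities, which are proved in Sections~\ref{sec:pairs} and~\ref{sec:triangles}.

\begin{lemma}[Non-edges]\label{lem:nonedge}
For every vertex $i$,
\[
\sum_{k\notin N[i]}\langle D_if,D_kf\rangle_\mu\ge\kappa\int m_i\bigg(\sum_{j\sim i}p_j(d_j-t_{ij}-p_i)-(\rho-d_i)\bigg).
\]
\end{lemma}

\begin{lemma}[Edges]\label{lem:edge}
For every edge $ij$,
\[
\langle D_if,D_jf\rangle_\mu\ge\int p_ip_jg_ig_j-\frac3{s^2}\big(\norm{D_if}_\mu^2+\norm{D_jf}_\mu^2\big).
\]
\end{lemma}

\begin{lemma}[Triangles]\label{lem:triangle}
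If $\gamma\le1$, then at every pair $(\bx,c)$,
\[
\sum_i\sum_{j\sim i}p_ip_jg_ig_j\ge-\sum_im_i\bigg(d_i+\kappa\sum_{j\sim i}p_j(d_j-t_{ij})\bigg).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming the lemmas]
Inequality \eqref{eq:main} is trivial for $\gamma>1$, so let $\gamma\le1$. Insert the three lemmas into \eqref{eq:expand}. The sums $\sum_{j\sim i}p_j(d_j-t_{ij})$ cancel, leaving
\[
\norm{Df}_\mu^2\ge\Big(1-\frac{6\Delta}{s^2}\Big)\sum_i\norm{D_if}_\mu^2-\sum_i\int m_i\big(d_i+\kappa(\rho-d_i)+\kappa p_id_i\big).
\]
Now
\[
d_i+\kappa(\rho-d_i)\underset{\eqref{eq:kappa}}{=}\gamma w_i
\qquad\text{and}\qquad
\kappa p_id_i\underset{\eqref{eq:ranges}}{\le}\frac{\Delta}{s^2}\,w_i .
\]
By \eqref{eq:stationary} we get $\norm{Df}_\mu^2\ge(1-\gamma-7\Delta/s^2)\sum_i\norm{D_if}_\mu^2$, which is \eqref{eq:main}.

For the spectral gap take $s=q-\Delta$. Then $\rho<2$ and $\gamma<1$. Since $(1-\gamma)(2+\gamma)=2-\rho$,
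\[
1-\gamma-\frac{7\Delta}{s^2}\ge\frac{2-\rho}3-\frac{14}s=\frac{2q-3\Delta-42}{3(q-\Delta)},
\]
and Fact~\ref{fact:gap} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LO}]
We have $(1+\gamma)^2=1+\gamma+\rho\ge1+\rho$ and $\beta_\Delta\ge1-e^{-\rho}\ge\rho/(1+\rho)$. Hence $\gamma^2=\rho^2/(1+\gamma)^2\le\rho\beta_\Delta$. Using $\gamma\le\rho$ and $s\ge5$,
\[
\Big(\gamma+\frac{7\Delta}{s^2}\Big)^2\le\rho\beta_\Delta+\Big(14+\frac{49}s\Big)\frac{\rho^2}s\le\frac{\Delta\beta_\Delta}s+\frac{24\Delta^2}{s^3}.
\]
So \eqref{eq:main} implies \eqref{eq:LO} with $C=24$. Finally, let $\alpha>3/2$, which covers all $\alpha>\alpha^*$, and let $\Delta\ge84/(2\alpha-3)$. Theorem~\ref{thm:main} with $\alpha\Delta$ in place of $q$ gives a gap of at least $c_\alpha/n$, where $c_\alpha=\frac{2\alpha-3}{6(\alpha-1)}$.
\end{proof}

\section{Pairwise Local Inequalities}\label{sec:pairs}
For non-edges we use AM-GM in the following form. For $a,a'\in\R$ and $w,w'>0$,
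\begin{equation}\label{eq:amgm}
(a-a')^2\ge(w-w')\Big(\frac{a^2}w-\frac{a'^2}{w'}\Big),
\end{equation}
since the two sides differ by $ww'(a/w-a'/w')^2$.

\begin{proof}[Proof of Lemma~\ref{lem:nonedge}]
Let $k\notin N[i]$. Recoloring one of $i,k$ does not change the colors available to the other. So $D_i$ and $D_k$ commute, and $(D_kD_if)(\bx^{i\to c})=(D_kg_i)(\bx,c)$ whenever $p_i>0$. Therefore
\begin{equation}\label{eq:hessian}
\langle D_if,D_kf\rangle_\mu=\norm{D_kD_if}_\mu^2\underset{\eqref{eq:stationary}}{=}\int p_i(D_kg_i)^2 .
\end{equation}

Fix $c$, pin every vertex except $k$, and let $A$ be the set of colors available to $k$. We regard $g_i,w_i,t_{ik}$ as functions of the color $b\in A$ of $k$; the numbers $p_i,p_k$ do not depend on $b$. Suppose first that $c\in A$, so $p_k=1/|A|$. Giving $k$ the color $c$ sets $p_j$ to zero for $j\in N(i)\cap N(k)$ and leaves $p_j$ unchanged for the other $j\in N(i)$. Thus $w_i(b)-w_i(c)=\kappa t_{ik}(b)$, and
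\begin{align*}
\sum_{b\in A}(D_kg_i)(b)^2
&=\frac{p_k}2\sum_{b,b'\in A}\big(g_i(b)-g_i(b')\big)^2
\ge p_k\sum_{b\in A}\big(g_i(b)-g_i(c)\big)^2\\
&\underset{\eqref{eq:amgm}}{\ge}\kappa p_k\sum_{b\in A}t_{ik}(b)\bigg(\frac{g_i(b)^2}{w_i(b)}-\frac{g_i(c)^2}{w_i(c)}\bigg)\\
&=\kappa\sum_{b\in A}\frac{g_i(b)^2}{w_i(b)}\Big(p_kt_{ik}(b)-\I\{b=c\}P_kt_{ik}\Big).
\end{align*}
If $c\notin A$, the last line is zero and is again a lower bound. Multiply by $p_i/|\Omega|$ and sum over colors and pinnings. By \eqref{eq:hessian},
\begin{equation}\label{eq:onek}
\langle D_if,D_kf\rangle_\mu\ge\kappa\int m_i\big(p_kt_{ik}-\I\{x_k=c\}P_kt_{ik}\big).
\end{equation}

It remains to sum over $k$. Grouping the paths $i\sim j\sim k$ by their middle vertex gives
\begin{align*}
\sum_{k\notin N[i]}p_kt_{ik}&=\sum_{j\sim i}p_j\sum_{k\in N(j)\smallsetminus N[i]}p_k=\sum_{j\sim i}p_j(d_j-t_{ij}-p_i),\\
\sum_{k\notin N[i]}\I\{x_k=c\}P_kt_{ik}&\le\sum_{j\sim i}\sum_{k\sim j}\I\{x_k=c\}P_kp_j\le\sum_{j\sim i}\Big(\frac1s-p_j\Big)\le\rho-d_i .
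\end{align*}
For the middle inequality in the second line, note that $\I\{x_k=c\}P_kp_j$ vanishes unless $k$ is the \emph{only} neighbor of $j$ colored $c$. If there is such a $k$, then $p_j=0$ and the inner sum is at most $1/s$. If there is none, the inner sum is $0\le1/s-p_j$. As $m_i\ge0$, summing \eqref{eq:onek} proves the lemma.
\end{proof}

For an edge, the idea is to fill in the forbidden pairs $(c,c)$ with zeros. We then work on a product space, where the two averaging operators commute.

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Call the endpoints $1$ and $2$ and pin all other vertices. The remaining lists $A_1,A_2$ have sizes $a_1,a_2\ge s+1$. Define matrices $U_1,U_2\in\R^{A_1\times A_2}$ by $U_r(x,y)=(D_rf)(x,y)$ for $x\ne y$, with zeros on the \emph{diagonal} $\{(c,c):c\in A_1\cap A_2\}$. In this proof, $c$ ranges over $A_1\cap A_2$, and norms and inner products are Euclidean. The pinning contributes
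\[
T=\sum_c\sum_{x\ne y}\frac{U_1(c,y)\,U_2(x,c)}{|A_1\smallsetminus\{y\}|\,|A_2\smallsetminus\{x\}|}
\]
to $|\Omega|\int p_1p_2g_1g_2$. So it suffices to show $\langle U_1,U_2\rangle\ge T-3S/s^2$, where $S=\norm{U_1}^2+\norm{U_2}^2$.

Define $\bu_1,\bu_2\in\R^{A_1\cap A_2}$ by $\bu_1(c)=\frac1{a_2}\sum_yU_1(c,y)$ and $\bu_2(c)=\frac1{a_1}\sum_xU_2(x,c)$. We claim that
\begin{align}
\langle U_1,U_2\rangle&\ge\langle\bu_1,\bu_2\rangle-\frac S{s^2-1},\label{eq:step1}\\
\langle\bu_1,\bu_2\rangle&\ge T-\frac{3S}{2s^2}.\label{eq:step2}
\end{align}
These give the lemma, because $\frac1{s^2-1}\le\frac3{2s^2}$ for $s\ge2$.

\medskip\noindent\textbf{Proof of \eqref{eq:step1}.}
Let $E_1$ and $E_2$ average a matrix over its first and second index, respectively. They are commuting orthogonal projections, so $Q=(I-E_1)(I-E_2)$ is an orthogonal projection. Since $E_1U_1=E_2U_2=0$,
\[
\langle U_1,U_2\rangle=\langle QU_1,QU_2\rangle,\qquad QU_1=U_1-E_2U_1,\qquad QU_2=U_2-E_1U_2 .
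\]
In particular, the diagonal of $QU_r$ is $-\bu_r$.

Off the diagonal, $U_1-U_2=P_2f-P_1f$ is a function of $x$ plus a function of $y$, and $Q$ annihilates such sums. Hence $Q(U_1-U_2)=QZ$ for a matrix $Z$ supported on the diagonal. Each row and column of $Z$ has at most one nonzero entry, so $\norm{E_rZ}^2=\norm Z^2/a_r$. As $Q\succeq I-E_1-E_2$,
\[
\frac{s-1}{s+1}\norm Z^2\le\norm{QZ}^2=\langle QZ,Z\rangle\underset{\text{Cauchy--Schwarz}}{\le}\norm{\bu_1-\bu_2}\,\norm Z .
\]
It follows that $\norm{QZ}^2\le\frac{s+1}{s-1}\norm{\bu_1-\bu_2}^2$. Keeping only the diagonal of $Q(U_1+U_2)$, we get
\begin{align*}
4\langle U_1,U_2\rangle=\norm{Q(U_1+U_2)}^2-\norm{QZ}^2
&\ge\norm{\bu_1+\bu_2}^2-\frac{s+1}{s-1}\norm{\bu_1-\bu_2}^2\\
&=4\langle\bu_1,\bu_2\rangle-\frac2{s-1}\norm{\bu_1-\bu_2}^2 .
\end{align*}
By Cauchy--Schwarz, $\norm{\bu_r}^2\le\norm{U_r}^2/(s+1)$. So $\norm{\bu_1-\bu_2}^2\le2S/(s+1)$, and \eqref{eq:step1} follows.

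\medskip\noindent\textbf{Proof of \eqref{eq:step2}.}
We have $T-\langle\bu_1,\bu_2\rangle=\sum_{c,x,y}M_{xy}\,U_1(c,y)U_2(x,c)$, where
\[
M_{xy}=\frac{\I\{x\ne y\}}{|A_1\smallsetminus\{y\}|\,|A_2\smallsetminus\{x\}|}-\frac1{a_1a_2}.
\]
Since $\frac{a_r}{a_r-1}\le1+\frac1s$, we have $|M_{xy}|\le\frac1{a_1a_2}\big(\frac{2s+1}{s^2}+\I\{x=y\}\big)$. So every row sum and every column sum of $(|M_{xy}|)$ is at most $\frac{2s+1}{s^2(s+1)}+\frac1{(s+1)^2}\le\frac3{s^2}$. Therefore
\[
T-\langle\bu_1,\bu_2\rangle\underset{\text{AM-GM}}{\le}\frac12\sum_{c,x,y}|M_{xy}|\big(U_1(c,y)^2+U_2(x,c)^2\big)\le\frac{3S}{2s^2}.\qedhere
\]
\end{proof}

\section{Local Inequalities on Triangles}\label{sec:triangles}
The last lemma concerns a single pair $(\bx,c)$, so all quantities in this section are numbers. Sums over edges and triangles count each one once.

\begin{proof}[Proof of Lemma~\ref{lem:triangle}]
Put $h_i=g_i/w_i$, so that $m_i=p_iw_ih_i^2$. Completing the square on each edge gives
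\begin{equation}\label{eq:square}
\sum_i\sum_{j\sim i}p_ip_jg_ig_j=\sum_{ij\in E}p_ip_jw_iw_j(h_i+h_j)^2-\sum_im_i\sum_{j\sim i}p_jw_j .
\end{equation}
We have $w_iw_j\ge(1+\kappa t_{ij})^2\ge4\kappa t_{ij}$. Expanding $t_{ij}$, the first sum on the right is therefore at least
\begin{align*}
&4\kappa\sum_{\text{triangles }ijk}p_ip_jp_k\big[(h_i+h_j)^2+(h_j+h_k)^2+(h_k+h_i)^2\big]\\
&\qquad\ge4\kappa\sum_{\text{triangles }ijk}p_ip_jp_k\big(h_i^2+h_j^2+h_k^2\big)
=2\kappa\sum_ip_ih_i^2\sum_{j\sim i}p_jt_{ij}
\underset{w_i\le2}{\ge}\kappa\sum_im_i\sum_{j\sim i}p_jt_{ij}.
\end{align*}
The first inequality drops the square $(h_i+h_j+h_k)^2$. The equality holds because $\sum_{j\sim i}p_jt_{ij}$ counts each triangle through $i$ twice. Substituting this bound and $\sum_{j\sim i}p_jw_j=d_i+\kappa\sum_{j\sim i}p_jd_j$ into \eqref{eq:square} proves the lemma.
\end{proof}

\end{document}
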